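# Clustered Colouring for Non-Minor-Closed Classes: Four Colours Suffice for $k$-Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Wood proved that graphs drawn on a fixed surface with a bounded number of crossings per edge can be 5-coloured so that all monochromatic components have bounded size. Planar graphs already need four colours, and it has been open whether four suffice. We prove that they do, with component size polynomial in the genus and the number of crossings per edge. This follows from a theorem about the shortcut systems of Dujmović, Morin and Wood. Apply a shortcut system to an apex-minor-free graph and take any subgraph containing no $K_{s,t}$, where $s\ge2$. We show that the result is $(s+1)$-colourable with monochromatic components of bounded size. The number of colours is optimal for every $s$. The case $s=2$ extends the 3-colouring theorem of Esperet and Joret for graphs on surfaces from bounded degree to bounded codegree.

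## 1 Introduction

Graphs in this paper are finite and simple, and vertex colourings need not be proper. A *monochromatic component* is a component of the subgraph induced by one colour class. A colouring has *clustering* $c$ if every monochromatic component has at most $c$ vertices; see [16] for a survey. Our point of departure is the following theorem of Dvořák and Norin, which shows that a clustered form of the Four Colour Theorem holds on every surface.

**Theorem 1** ([7]). *Every graph of Euler genus $g$ is 4-colourable with clustering $O(g+1)$.*

Three colours do not suffice for planar graphs, whatever constant clustering is allowed [11]. The aim of this paper is to show that four colours still suffice when edges may cross.

### 1.1 $k$-Planar Graphs

A graph is *$(g,k)$-planar* if it can be drawn in a surface of Euler genus at most $g$ with at most $k$ crossings on each edge. It is *$k$-planar* if it is $(0,k)$-planar. These classes contain subdivisions of all graphs as soon as $k\ge1$, and their chromatic number is unbounded as $k$ grows.

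Wood [16] showed that 12 colours nevertheless give clustering bounded in terms of $g$ and $k$. Liu and Wood [12] proved that graphs with bounded layered treewidth and no $K_{s,t}$ subgraph are $(s+2)$-colourable with bounded clustering. Since $(g,k)$-planar graphs have bounded layered treewidth [3] and exclude some $K_{3,t}$ as a subgraph [14], they deduced that five colours suffice. They left open whether the right number is four or five. We settle this.

**Theorem 2.** *Every $(g,k)$-planar graph is 4-colourable with clustering bounded by a polynomial in $g$ and $k$.*

### 1.2 Shortcut Systems

We use the framework of Dujmović, Morin and Wood [6]. Let $k\ge1$ and $d\ge0$. A *$(k,d)$-shortcut system* for a graph $G_0$ is a set $\mathcal S$ of paths in $G_0$, called *shortcuts*, such that:

- each shortcut has between 1 and $k$ edges, and
- each vertex is internal to at most $d$ shortcuts.

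The graph $G_0^{\mathcal S}$ is obtained from $G_0$ by joining the two ends of every shortcut. Placing a vertex at each crossing of a drawing gives the following.

**Observation 3** ([6]). *Every $(g,k)$-planar graph is a subgraph of $G_0^{\mathcal S}$, where $G_0$ has Euler genus at most $g$ and $\mathcal S$ is a $(k+1,2)$-shortcut system for $G_0$.*

A graph is *apex* if deleting at most one vertex makes it planar. Our main result is the next theorem.

**Theorem 4.** *For every apex graph $X$ and all integers $s\ge2$ and $t,k,d\ge1$, there is an integer $\eta$ with the following property. Let $G_0$ be an $X$-minor-free graph and let $\mathcal S$ be a $(k,d)$-shortcut system for $G_0$. Then every subgraph of $G_0^{\mathcal S}$ with no $K_{s,t}$ subgraph is $(s+1)$-colourable with clustering $\eta$.*

The closest earlier result is due to Dujmović, Esperet, Morin and Wood [4]. In their paper proving the clustered Hadwiger conjecture, they obtained the case of Theorem 4 in which $s\ge3$ and there are no shortcuts. That result does not apply to 1-planar graphs, which exclude no minor.

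To our knowledge, the case $s=2$ of Theorem 4 is new even without shortcuts. Esperet and Joret [8] proved that graphs of bounded genus and bounded degree are 3-colourable with bounded clustering. Theorem 4 shows that it is enough to bound the number of common neighbours of two vertices.

### 1.3 Overview and Outline

Table 1 compares our results with earlier ones.

| Graph class | Earlier bound | This paper |
|---|---|---|
| $(g,k)$-planar | 5 [12] | 4 (Theorem 2) |
| $(g,d)$-map | 5 [3, 12] | 4 (Corollary 14) |
| $(g,k)$-planar, no $K_{2,t}$ subgraph | 4 [12] | 3 (Corollary 13) |
| apex-minor-free, no $K_{2,t}$ subgraph | 4 [12] | 3 (Theorem 4) |
| apex-minor-free with shortcuts, no $K_{s,t}$ subgraph, $s\ge2$ | $s+2$ [6, 12] | $s+1$ (Theorem 4) |

*Table 1. Numbers of colours that give bounded clustering.*

The central idea of [6] is to find structure in $G_0$ and carry it to $G_0^{\mathcal S}$ by moving each vertex into a part crossed by one of its shortcuts. Few vertices move to any one place, and none moves far. We apply this idea to a different structure, which we call a barrier. Roughly, a barrier is a 2-coloured set of vertices that meets every small ball in few vertices and whose deletion leaves bounded treewidth.

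Several other ingredients have antecedents. The induction in Lemma 7 adapts one of Illingworth, Scott and Wood [10]; our change is to choose a new layering at each step, after contracting the surroundings of the current component. Keeping new separators away from old ones is also a theme of blocking partitions [2] and buffered cop decompositions [1]. Lemma 10 builds on the method of Liu and Wood [12] for $(s+1)$-colouring graphs of bounded treewidth with no $K_{s,t}$ subgraph, and on the device of omitting colours in rotation [8].

The paper has three further sections.

- Section 2 proves Theorem 4.
- Section 3 applies it to $(g,k)$-planar graphs and map graphs.
- Section 4 shows that the number of colours and the apex hypothesis are best possible.

## 2 Shortcut Systems and Barriers

We identify a component with its vertex set, and write $N_G(C)$ for the set of vertices outside $C$ that have a neighbour in $C$. The graph $G^r$ joins distinct vertices at distance at most $r$ in $G$. The distance to an empty set is infinite.

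Let $W\subseteq V(G)$ and let $\phi\colon W\to\{1,2\}$. A vertex of $G-W$ is *mixed* if it has neighbours in $W$ of both colours. The pair $(W,\phi)$ is a *$(b,c)$-barrier* in $G$ if:

- **(B1)** $\operatorname{tw}(G-W)<b$;
- **(B2)** each vertex of $G-W$ is within distance 2, in $G$, of at most $b$ vertices of $W$; and
- **(B3)** for each connected subgraph $Q$ of $G-W$ with at most $c$ vertices, the mixed vertices of $Q$ have at most $b$ neighbours in $W$ in total.

We will construct barriers in which $b$ does not depend on $c$. Property (B3) is used only when $s=2$.

### 2.1 Layered Tree-Decompositions

A *layering* of $G$ is a function $\lambda\colon V(G)\to\mathbb Z$ with $|\lambda(u)-\lambda(v)|\le1$ for every edge $uv$. Its fibres are called *layers*. A graph has *layered treewidth* at most $\ell$ if it has a layering and a tree-decomposition in which each bag has at most $\ell$ vertices in each layer. We use two published results.

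**Theorem 5** ([5]). *Graphs of Euler genus $g$ have layered treewidth at most $2g+3$. For each apex graph $X$, the $X$-minor-free graphs have bounded layered treewidth.*

**Lemma 6** ([15]). *Consider a graph with a tree-decomposition, a family $\mathcal F$ of non-empty connected subgraphs, and an integer $h\ge1$. Either $\mathcal F$ has $h$ pairwise disjoint members, or some union of at most $h-1$ bags meets every member of $\mathcal F$.*

For positive integers $h$ and $\ell$, call a graph *$(h,\ell)$-tame* if it has no $K_{h,h}$ minor and all its minors have layered treewidth at most $\ell$. Since $K_h$ is a minor of $K_{h,h}$, Theorem 5 shows that for apex $X$, all $X$-minor-free graphs are $(h,\ell)$-tame, with $h$ and $\ell$ depending only on $X$. By Euler's formula, a graph of Euler genus $g$ has no $K_{3,2g+3}$ minor, so it is $(2g+3,2g+3)$-tame.

The next lemma gives a partition in which each part has few vertices close to earlier parts.

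**Lemma 7.** *Every $(h,\ell)$-tame graph $G$ has a partition into non-empty sets $Y_1,\dots,Y_m$ such that each $Y_i$ lies in one component $C_i$ of $G-(Y_1\cup\dots\cup Y_{i-1})$, and:*

*(a) $N_G(C_i)$ meets at most $h$ parts;*

*(b) $G[C_i]$ has a layering $\lambda_i$ with at most $h\ell$ vertices of $Y_i$ in each layer; and*

*(c) there is a set $M_i$ of at most $h$ integers such that, for all $v\in C_i$,*
$$\operatorname{dist}(\lambda_i(v),M_i)\le \operatorname{dist}_G(v,V(G)\setminus C_i).$$

*Proof.* We choose the parts in order, maintaining this invariant. For each component $C$ of the graph induced by the unused vertices, there are $p\le h$ pairwise disjoint connected sets $U_1,\dots,U_p\subseteq V(G)\setminus C$ that cover $N_G(C)$, such that each $U_j\cap N_G(C)$ lies in a single part. Initially this holds with $p=0$.

At step $i$, choose such a component $C=C_i$, and discard each $U_j$ with no neighbour in $C$. The invariant gives (a).

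Obtain a minor $G'$ from $G[C\cup U_1\cup\dots\cup U_p]$ by contracting each $U_j$ to a vertex $u_j$. Take a layering $\lambda$ and a tree-decomposition of $G'$ that witness layered treewidth at most $\ell$. Let $\lambda_i$ be the restriction of $\lambda$ to $C$, and let $M_i:=\{\lambda(u_1),\dots,\lambda(u_p)\}$. A shortest path from $v\in C$ to $V(G)\setminus C$ gives a path of the same length in $G'$ from $v$ to some $u_j$. This proves (c).

It remains to choose $Y_i$ satisfying (b), and to restore the invariant for the components of $G[C]-Y_i$. If $p<h$, let $Y_i$ consist of any one vertex of $C$, and use the sets $U_1,\dots,U_p,Y_i$.

Suppose that $p=h$. Let $\mathcal F$ be the family of connected subgraphs of $G[C]$ that have a neighbour in every $U_j$. It contains $G[C]$. It does not have $h$ disjoint members, because $G$ has no $K_{h,h}$ minor. By Lemma 6, some union of at most $h-1$ bags meets every member of $\mathcal F$. Let $Y_i$ be a minimal subset of this union that still does so. Then $\emptyset\ne Y_i\subseteq C$, and (b) holds.

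Let $C'$ be a component of $G[C]-Y_i$. Since $G[C']\notin\mathcal F$, some $U_j$ has no neighbour in $C'$. By minimality, for each $y\in Y_i$ some member of $\mathcal F$ meets $Y_i$ only in $y$. This member contains a path $P_y$ from $y$ to a neighbour of $U_j$. If $P_y-y$ is non-empty, then it lies in a component of $G[C]-Y_i$ with a neighbour in $U_j$, and that component is not $C'$. Replace $U_j$ by
$$U_j':=U_j\cup\bigcup_{y\in Y_i}V(P_y).$$
This set is connected, contains $Y_i$, and is disjoint from $C'$ and from the other $h-1$ sets. Moreover, $U_j'\cap N_G(C')\subseteq Y_i$. Since $N_G(C')\subseteq Y_i\cup N_G(C)$, the invariant holds for $C'$. ∎

### 2.2 The Underlying Graph

We now discard from each part the vertices close to earlier parts, and colour what remains in long intervals of layers.

**Lemma 8.** *Let $G$ be $(h,\ell)$-tame, let $L\ge r\ge1$ be integers, and let $\beta:=(2r+1)h\ell$. There are a set $A\subseteq V(G)$ and a colouring $\psi\colon A\to\{1,2\}$ with the following properties, where a vertex of $A$ is called* critical *if it has a neighbour of the other colour in $G^r[A]$.*

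- **(A1)** $\operatorname{tw}(G-A)<h(h+1)\beta$.
- **(A2)** *Each vertex of $A$ is within distance $r$ of at most $\beta$ vertices of $A$.*
- **(A3)** *As a colouring of $G^r[A]$, $\psi$ has clustering $4L(2h+1)h\ell$.*
- **(A4)** *Each critical vertex is within distance $L$ of at most $\beta$ critical vertices.*

*Proof.* Apply Lemma 7. For $v\in Y_i$, define the *depth* of $v$ to be $\operatorname{dist}_G(v,V(G)\setminus C_i)$. Let $A$ be the set of vertices of depth greater than $r$.

**Claim 1.** *Suppose that $x\in Y_i$ and $y\in Y_j$ both have depth greater than $\rho$, and that $\operatorname{dist}_G(x,y)\le\rho$. Then $i=j$ and $|\lambda_i(x)-\lambda_i(y)|\le\rho$.*

*Proof.* If $i<j$ then $x\notin C_j$, so $y$ has depth at most $\rho$, a contradiction. By symmetry, $i=j$. Every path of length at most $\rho$ starting at $x$ stays in $C_i$, and $\lambda_i$ is a layering of $G[C_i]$. ∎

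Claim 1 with $\rho=r$, together with Lemma 7(b), gives (A2).

For (A1), call $i$ the parent of $j$ if $C_j$ is a component of $G[C_i]-Y_i$. This defines a rooted forest. Give node $j$ the bag $Y_j\cup N_G(C_j)$. An edge between $Y_i$ and $Y_j$ with $i\le j$ has both ends in the bag of $j$. The set $N_G(C_j)$ is empty if $j$ is a root, and otherwise lies in the bag of the parent of $j$. Hence the bags containing a given vertex of $Y_i$ form a subtree rooted at $i$. After linking the roots by a path, we have a tree-decomposition of $G$.

By Lemma 7(a), each bag meets at most $h+1$ parts. By Lemma 7(c), the set $Y_i\setminus A$ lies in at most $h(2r+1)$ layers of $\lambda_i$, so $|Y_i\setminus A|\le h\beta$. Deleting $A$ from every bag proves (A1).

To define $\psi$, let $\Gamma_i$ be the set of integer multiples of $4L$ at distance greater than $2L$ from $M_i$. Each element of $M_i$ excludes at most two multiples. So consecutive elements $z<z'$ of $\Gamma_i$ satisfy
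$$4L\le z'-z\le 4L(2h+1).$$
Colour the intervals $[z,z')$ alternately 1 and 2. Give each $x\in A\cap Y_i$ the colour of the interval containing $\lambda_i(x)$.

Consider an edge $xy$ of $G^r[A]$. By Claim 1, its ends lie in one part $Y_i$, and $|\lambda_i(x)-\lambda_i(y)|\le r<4L$. If $x$ and $y$ have the same colour, then $\lambda_i(x)$ and $\lambda_i(y)$ lie in the same interval. So each monochromatic component is confined to one part and one interval, which proves (A3).

If $x$ and $y$ have different colours, then $\lambda_i(x)$ is within distance $r$ of some $z(x)\in\Gamma_i$. It follows that $\operatorname{dist}(\lambda_i(x),M_i)>2L-r\ge L$. By Lemma 7(c), every critical vertex therefore has depth greater than $L$.

Now let $x$ and $x'$ be critical vertices at distance at most $L$. By Claim 1 they lie in one part $Y_i$, and $|z(x)-z(x')|\le L+2r<4L$. Thus $z(x')=z(x)$. For fixed $x$, this confines $x'$ to $2r+1$ layers of $Y_i$, which proves (A4). ∎

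### 2.3 Adding Shortcuts

This is the step that follows [6]: a vertex joins the barrier whenever one of its shortcuts passes through $A$.

**Lemma 9.** *Let $G_0$ be $(h,\ell)$-tame, let $\mathcal S$ be a $(k,d)$-shortcut system for $G_0$, and let $G$ be a spanning subgraph of $G_0^{\mathcal S}$. Let*
$$b:=(2d+1)(12k+1)h^2(h+1)\ell .$$
*Then, for every integer $c\ge1$, the graph $G$ has a $(b,c)$-barrier $(W,\phi)$ such that $\phi$, as a colouring of $G[W]$, has clustering $4k(c+6)(2d+1)(2h+1)h\ell$.*

*Proof.* Apply Lemma 8 to $G_0$ with $r:=6k$ and $L:=k(c+6)$, obtaining $A$, $\psi$ and $\beta$. Note that $b=(2d+1)h(h+1)\beta$. Distances in this proof are measured in $G_0$ unless stated otherwise. The ends of an edge of $G$ are at distance at most $k$.

Adapting the terminology of [6], say that $v$ *participates* in a vertex $x$ if $v=x$, or if $v$ is an end of a shortcut having $x$ as an internal vertex. At most $2d+1$ vertices participate in $x$. Let $R_v$ be the set of vertices in which $v$ participates. Then $G_0[R_v]$ is connected, and all its vertices are within distance $k$ of $v$. Define
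$$W:=\{v: R_v\cap A\neq\emptyset\}.$$
For each $v\in W$, choose an *anchor* $a(v)\in R_v\cap A$ and let $\phi(v):=\psi(a(v))$. Each vertex of $A$ is the anchor of at most $2d+1$ vertices.

*Property (B1).* Take a tree-decomposition of $G_0-A$ given by (A1). In each bag, replace every vertex $x$ by the vertices outside $W$ that participate in $x$. The new bags have size at most $b$. For $v\notin W$, the set $R_v$ is connected and avoids $A$, so the new bags containing $v$ form a non-empty subtree. If $uv$ is an edge of $G-W$, then some vertex of $R_u$ is adjacent in $G_0$ to $v$, so some new bag contains both $u$ and $v$. We thus have a tree-decomposition of $G-W$.

*Property (B2).* Consider the vertices of $W$ within distance 2 in $G$ of a vertex $v$. Their anchors are within distance $3k$ of $v$, and hence within distance $r$ of each other. By (A2) there are at most $\beta$ such anchors. So there are at most $(2d+1)\beta\le b$ such vertices.

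*Property (B3).* Let $v$ be mixed. The anchors of its neighbours in $W$ are within distance $2k$ of $v$, and they include both colours. Since $4k\le r$, all these anchors are critical. Now let $v$ range over the mixed vertices of a connected subgraph of $G-W$ with at most $c$ vertices. The resulting anchors are pairwise within distance $4k+(c-1)k\le L$. By (A4) there are at most $\beta$ of them, and they are the anchors of at most $(2d+1)\beta\le b$ vertices.

*Clustering.* Adjacent vertices of $G[W]$ have anchors at distance at most $3k\le r$. So the anchors of a monochromatic component of $G[W]$ lie in one monochromatic component of $G_0^r[A]$. The stated bound follows from (A3). ∎

### 2.4 Extending the Colouring

**Lemma 10.** *For all integers $s\ge2$ and $t,b\ge1$, there is an integer $c$ with the following property. Let $G$ be a graph with no $K_{s,t}$ subgraph, and let $(W,\phi)$ be a $(b,c)$-barrier in $G$. Then $\phi$ extends to a colouring of $G$ with colours $1,\dots,s+1$ such that:*

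*(i) no edge between $W$ and $V(G)\setminus W$ is monochromatic; and*

*(ii) the colouring of $G-W$ has clustering $c$.*

*For fixed $s\ge3$, the integer $c$ is polynomial in $t$ and $b$.*

*Proof.* Define
$$f(x):=t\big((b+1)x\big)^s,\qquad q:=2b\big(2b+f(2b)+1\big),$$
$$N:=\begin{cases}s+1&\text{if }s\ge3,\\ 3tb^2&\text{if }s=2,\end{cases}\qquad c:=q\,\big(f(q)+1\big)^N .$$
Let $F:=G-W$. For $D\subseteq V(F)$, call a vertex of $F-D$ *$D$-heavy* if it has a neighbour in $D$ and at least $s$ neighbours in $D\cup W$.

**Claim 2.** *There are at most $f(|D|)$ $D$-heavy vertices.*

*Proof.* Let $D^+$ consist of $D$ and the vertices of $W$ within distance 2 of $D$. By (B2), $|D^+|\le(b+1)|D|$. Each $D$-heavy vertex has at least $s$ neighbours in $D^+$, and any $s$ vertices have fewer than $t$ common neighbours. ∎

The next claim is standard.

**Claim 3.** *Every $Z\subseteq V(F)$ is contained in a set $Z^*\subseteq V(F)$ of size at most $2b|Z|$ such that each component of $F-Z^*$ has at most $2b$ neighbours in $Z^*$.*

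*Proof.* By (B1), $F$ has a rooted tree-decomposition with bags of size at most $b$. For each vertex of $Z$, mark one node whose bag contains it. Close the set of marked nodes under lowest common ancestors, which at most doubles its size. Let $Z^*$ be the union of the marked bags.

Each maximal subtree of unmarked nodes is adjacent to at most two marked nodes. The bags meeting a component of $F-Z^*$ all belong to one such subtree. So the neighbours of that component lie in at most two marked bags. ∎

**Generations.** We partition $V(F)$ into *generations* $V_1,V_2,\dots$. Write $V_{<j}:=\bigcup_{1\le i<j}V_i$. We maintain the invariant that every component $C$ of $F-V_{<j}$ satisfies $|N_F(C)|\le2b$. This is trivial for $j=1$.

Given $V_{<j}$, treat each component $C$ of $F-V_{<j}$ as follows. Let $Z$ consist of $N_F(C)$, all the $V_{<j}$-heavy vertices in $C$, and one arbitrary vertex of $C$. The $V_{<j}$-heavy vertices in $C$ are $N_F(C)$-heavy, so $|Z|\le2b+f(2b)+1$ by Claim 2. Apply Claim 3, and define the *block* $B_C:=Z^*\cap C$. It is non-empty, and
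$$|B_C\cup N_F(C)|\le|Z^*|\le q. \tag{1}$$
Let $V_j$ be the union of these blocks.

Since $N_F(C)\subseteq Z^*$, every component $C'$ of $F[C]-B_C$ is a component of $F-Z^*$. So the invariant is maintained. We call the block $B_{C'}$, which is defined in the next round, a *child* of $B_C$. The process ends when all vertices have been used, and the blocks then form a rooted forest.

**The colouring.** Call a vertex $v\in V_j$ *heavy* if it is $V_{<j}$-heavy, and define
$$P(v):=\begin{cases}N_G(v)\cap(W\cup V_{<j-1})&\text{if $v$ is heavy},\\ N_G(v)\cap(W\cup V_{<j})&\text{otherwise.}\end{cases}$$
No vertex of $V_j$ is $V_{<j-1}$-heavy, since such a vertex would have been placed in $V_{j-1}$. Hence, in both cases,
$$|P(v)|\le s-1\quad\text{or}\quad P(v)\subseteq W. \tag{2}$$

Colour the generations in order. Give $v\in V_j$ a colour that does not appear on $P(v)$. If possible, choose this colour not to be congruent to $j$ modulo $s+1$. Call $v$ *exceptional* if that is impossible.

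By (2), at most $\max\{s-1,2\}\le s$ colours appear on $P(v)$, so $v$ can always be coloured. If $v$ is exceptional, then $s$ colours appear on $P(v)$. By (2), this happens only if $s=2$ and $v$ is mixed. Property (i) holds because $P(v)$ contains all neighbours of $v$ in $W$.

**Claim 4.** *A connected monochromatic subgraph of $F$ that lies within $N$ consecutive generations has at most $c$ vertices.*

*Proof.* Let $uv$ be a monochromatic edge with $u\in V_i$, $v\in V_j$ and $i\le j$. If $i=j$, then $u$ and $v$ lie in the same component of $F-V_{<j}$, and hence in the same block.

If $i<j$, then since $u\notin P(v)$, the vertex $v$ is heavy and $i=j-1$. In this case $u$ and $v$ lie in the same component of $F-V_{<i}$, so the block of $v$ is a child of the block of $u$.

The blocks met by the subgraph therefore form a subtree with at most $N$ levels, in which every block other than the top one contains a heavy vertex. A heavy vertex in a child of $B_C$ is $(B_C\cup N_F(C))$-heavy. By (1) and Claim 2, at most $f(q)$ children of $B_C$ contain a heavy vertex. So the subtree has at most $(f(q)+1)^N$ blocks, each of size at most $q$. ∎

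To prove (ii), it remains to show that every monochromatic component of $F$ lies within $N$ consecutive generations. Suppose that one does not. As shown above, the generation changes by at most 1 along a monochromatic edge. So the component contains a path $Q$ that lies within $N$ consecutive generations and meets all of them. Exactly $N/(s+1)$ of these generations have index congruent to the colour of $Q$. Thus $Q$ has at least $N/(s+1)$ exceptional vertices.

If $s\ge3$, this is a contradiction, because there are no exceptional vertices.

If $s=2$, then $Q$ has at least $tb^2$ mixed vertices. By Claim 4, $Q$ has at most $c$ vertices. By (B3), these mixed vertices have at most $b$ neighbours in $W$ in total, and each has at least two. So some pair of vertices in $W$ has $t$ common neighbours. This gives a $K_{2,t}$ subgraph, which is again a contradiction. ∎

*Proof of Theorem 4.* The graph $G_0$ is $(h,\ell)$-tame for some $h$ and $\ell$ depending only on $X$. Let $G$ be a subgraph of $G_0^{\mathcal S}$ with no $K_{s,t}$ subgraph. By adding isolated vertices, we may assume that $G$ is spanning.

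Let $b$ be as in Lemma 9, and then let $c$ be given by Lemma 10 for $s$, $t$ and $b$. Lemma 9 provides a $(b,c)$-barrier $(W,\phi)$. Extend $\phi$ by Lemma 10. Every monochromatic component of $G$ lies either in $W$ or in $G-W$. So the colouring has clustering
$$\eta:=4k(c+6)(2d+1)(2h+1)h\ell. \tag{3}$$
This completes the proof. ∎

The proof uses $X$ only through $h$ and $\ell$. For fixed $s\ge3$, the bound (3) is polynomial in $h$, $\ell$, $k$, $d$ and $t$.

## 3 Graphs Obtained from Shortcut Systems

To obtain 4-colourings from Theorem 4, we need to exclude a $K_{3,t}$ subgraph. This is known for $(g,k)$-planar graphs [14]. The following lemma covers all shortcut systems.

**Lemma 11.** *Let $G_0$ have no $K_{3,t}$ minor, and let $\mathcal S$ be a $(k,d)$-shortcut system for $G_0$. Then $G_0^{\mathcal S}$ has no $K_{3,t'}$ subgraph, where $t':=3d+t(3kd+1)$.*

*Proof.* Suppose that three vertices $a_1,a_2,a_3$ have a set $B$ of $t'$ common neighbours in $G_0^{\mathcal S}$. For each $v\in B$ and each $i$, choose a $va_i$-path that is either an edge of $G_0$ or a shortcut. Let $Q_v$ consist of $v$ and the internal vertices of its three paths. Then $Q_v$ is connected in $G_0$, has at most $3k$ vertices, and contains a neighbour of each $a_i$.

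Each $a_i$ lies in at most $d$ of these sets. Discard the sets containing some $a_i$, which leaves at least $t(3kd+1)$ sets. Every vertex lies in at most $d+1$ sets, so each set meets at most $3kd$ others. We can therefore greedily choose $t$ pairwise disjoint sets. Together with $a_1,a_2,a_3$, they give a $K_{3,t}$ minor in $G_0$, a contradiction. ∎

Since $K_{3,t}$ is apex, Theorem 4 and Lemma 11 give the following.

**Corollary 12.** *If $G_0$ has no $K_{3,t}$ minor and $\mathcal S$ is a $(k,d)$-shortcut system for $G_0$, then $G_0^{\mathcal S}$ is 4-colourable with clustering bounded in terms of $t$, $k$ and $d$.*

### 3.1 $(g,k)$-Planar Graphs

*Proof of Theorem 2.* By Observation 3, it suffices to colour $G_0^{\mathcal S}$, where $G_0$ has Euler genus at most $g$ and $\mathcal S$ is a $(k+1,2)$-shortcut system. The graph $G_0$ has no $K_{3,2g+3}$ minor. By Lemma 11, $G_0^{\mathcal S}$ has no $K_{3,t}$ subgraph, where $t:=6+(2g+3)(6k+7)$. Apply Theorem 4 with $s=3$. We may take $h=\ell=2g+3$ in (3), so the clustering is polynomial in $g$ and $k$. ∎

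Applying Theorem 4 with $s=2$ instead gives the next result.

**Corollary 13.** *Every $(g,k)$-planar graph with no $K_{2,t}$ subgraph is 3-colourable with clustering bounded in terms of $g$, $k$ and $t$.*

### 3.2 Map Graphs

Take a graph embedded in a surface of Euler genus $g$, and designate some of its faces as nations, with at most $d$ nations at each vertex, where $d\ge3$. The associated *$(g,d)$-map graph* has the nations as its vertices. Two nations are adjacent whenever their boundaries share a vertex.

A proper colouring of such a graph may need $d$ or more colours. By [6], however, the graph is a subgraph of $G_0^{\mathcal S}$, where $G_0$ has Euler genus at most $g$ and $\mathcal S$ is a $(2,\tfrac12d(d-3))$-shortcut system. The proof of Theorem 2 therefore applies.

**Corollary 14.** *Every $(g,d)$-map graph is 4-colourable with clustering bounded by a polynomial in $g$ and $d$.*

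## 4 Optimality

The constructions in this section are known [11, 13, 16]. We recall them to show that our results are tight.

### 4.1 The Number of Colours

Fix $c\ge1$. Let $H_1$ be a path on $c+1$ vertices. For $s\ge2$, obtain $H_s$ from $c$ disjoint copies of $H_{s-1}$ by adding a vertex adjacent to all other vertices. In any colouring of $H_s$ with clustering $c$, some copy of $H_{s-1}$ avoids the colour of the added vertex. By induction, every such colouring uses at least $s+1$ colours.

The graph $H_s$ has no $K_{s,s+2}$ subgraph. This is clear for $s=1$. For $s\ge2$, deleting the added vertex from such a subgraph would leave a $K_{s-1,s+1}$ in one copy of $H_{s-1}$. Moreover, $H_s$ has treewidth at most $s$, so it excludes the planar $(s+1)\times(s+1)$ grid as a minor. Hence $s+1$ cannot be replaced by $s$ in Theorem 4.

Since $H_2$ is outerplanar, $H_3$ is planar. So four colours are necessary in Theorem 2 for all $g$ and $k$.

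### 4.2 The Hypotheses

By the Hex Lemma [9], every 2-colouring of the $n\times n$ triangular grid has a monochromatic path on at least $n$ vertices. This grid is planar and has no $K_{1,7}$ subgraph, so Theorem 4 fails for $s=1$. The same grids show that the apex hypothesis is exactly what is needed when $s=2$.

**Corollary 15.** *The following are equivalent for a minor-closed class $\mathcal G$:*

*(a) for each $t$, the graphs in $\mathcal G$ with no $K_{2,t}$ subgraph are 3-colourable with bounded clustering;*

*(b) some apex graph is not in $\mathcal G$.*

*Proof.* Theorem 4 shows that (b) implies (a). Conversely, suppose that $\mathcal G$ contains every apex graph, and let $c\ge1$. Take $c$ disjoint copies of the $(c+1)\times(c+1)$ triangular grid, and add a vertex adjacent to all other vertices. The resulting graph is apex. All but one of its vertices have degree at most 7, so it has no $K_{2,8}$ subgraph. In a 3-colouring with clustering $c$, one of the grids would avoid the colour of the added vertex, contradicting the Hex Lemma. So (a) fails for $t=8$. ∎

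Our proof needs bounded layered treewidth for the minors of $G_0$, and not just for $G_0$ itself. For example, add to the $n\times n$ grid one vertex for each row, adjacent to that entire row. This graph has bounded layered treewidth. A set satisfying (A2) with $r\ge2$ has at most $\beta$ vertices in each row, and deleting it leaves a large grid when $n$ is large. So Lemma 8 does not extend to this setting, and our method leaves the following question unanswered.

**Open Problem.** For $s\ge2$, are graphs with bounded layered treewidth and no $K_{s,t}$ subgraph $(s+1)$-colourable with bounded clustering?

## References

[1] H.-C. Chang, J. Conroy, H. Le, L. Milenković, S. Solomon and C. Than. Shortcut partitions in minor-free graphs: Steiner point removal, distance oracles, tree covers, and more. *Proc. SODA*, 2024.

[2] M. Distel, R. Hickingbotham, M. T. Seweryn and D. R. Wood. Powers of planar graphs, product structure, and blocking partitions. *Innov. Graph Theory* 1, 2024.

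[3] V. Dujmović, D. Eppstein and D. R. Wood. Structure of graphs with locally restricted crossings. *SIAM J. Discrete Math.* 31, 2017.

[4] V. Dujmović, L. Esperet, P. Morin and D. R. Wood. Proof of the clustered Hadwiger conjecture. *Proc. FOCS*, 2023.

[5] V. Dujmović, P. Morin and D. R. Wood. Layered separators in minor-closed graph classes with applications. *J. Combin. Theory Ser. B* 127, 2017.

[6] V. Dujmović, P. Morin and D. R. Wood. Graph product structure for non-minor-closed classes. *J. Combin. Theory Ser. B* 162, 2023. arXiv:1907.05168.

[7] Z. Dvořák and S. Norin. Islands in minor-closed classes. I. Bounded treewidth and separators. arXiv:1710.02727, 2017.

[8] L. Esperet and G. Joret. Colouring planar graphs with three colours and no large monochromatic components. *Combin. Probab. Comput.* 23, 2014.

[9] D. Gale. The game of Hex and the Brouwer fixed-point theorem. *Amer. Math. Monthly* 86, 1979.

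[10] F. Illingworth, A. Scott and D. R. Wood. Product structure of graphs with an excluded minor. *Trans. Amer. Math. Soc. Ser. B* 11, 2024. arXiv:2104.06627.

[11] J. Kleinberg, R. Motwani, P. Raghavan and S. Venkatasubramanian. Storage management for evolving databases. *Proc. FOCS*, 1997.

[12] C.-H. Liu and D. R. Wood. Clustered graph coloring and layered treewidth. *J. Comb.*, to appear. arXiv:1905.08969.

[13] C.-H. Liu and D. R. Wood. Clustered coloring of graphs excluding a subgraph and a minor. arXiv:1905.09495, 2019.

[14] P. Ossona de Mendez, S. Oum and D. R. Wood. Defective colouring of graphs excluding a subgraph or minor. *Combinatorica* 39, 2019.

[15] N. Robertson and P. D. Seymour. Graph minors. V. Excluding a planar graph. *J. Combin. Theory Ser. B* 41, 1986.

[16] D. R. Wood. Defective and clustered graph colouring. *Electron. J. Combin.*, Dynamic Survey DS23, 2018.
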